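# Sum-of-Norms Segmentation from Random Measurements: The Exact Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the recovery of a piecewise constant sequence in $\mathbb R^p$ from $m$ random linear measurements per time step by minimizing the sum of the Euclidean norms of its increments. This convex program, also called the group fused lasso, is a standard method for switched systems and for regression with structural breaks. We determine its phase transition in closed form. Each constant segment needs a critical number of measurements, which depends only on its length and on the angle between the two adjacent jumps. For $m=1$, the critical length is $\frac\pi2p$ between orthogonal jumps, about $1.728\,p$ in the worst case, and $(\frac12+\frac\pi4)p$ for the first and last segments. Recovery succeeds if every segment exceeds its threshold, and fails if a single one falls short. The result holds for i.i.d. sub-Gaussian designs, all $m$, and up to exponentially many change points. The proof constructs an explicit pair of primal and dual certificates from a chain of great circles and transfers it to the random design. A dimension-free error bound for noisy data is also derived.

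**MSC classes.** 62J07, 90C25, 93B30, 94A12, 60B20.

## 1 Introduction

Many time-dependent systems are described by a linear model whose coefficients stay fixed for a while and then change abruptly. In the basic version, an unknown sequence $x^*=(x_1^*,\dots,x_n^*)$ in $\mathbb R^p$ is observed through

$$y_t=A_tx_t^*,\qquad t=1,\dots,n,$$

with known matrices $A_t\in\mathbb R^{m\times p}$. The case $m=1$ is linear regression with change points. Larger $m$ arises for panel data with common breaks and for undersampled image sequences. If $m<p$, no single time step determines its parameter vector. Measurements must therefore be pooled over segments whose number and locations are unknown.

Ohlsson, Ljung, and Boyd [OLB10] proposed to do this by *sum-of-norms regularization*. For noiseless data, their method reads

$$\min_{x}\ \operatorname{TV}(x):=\sum_{t=1}^{n-1}\|x_{t+1}-x_t\|\quad\text{subject to}\quad A_tx_t=y_t\ \text{ for all }t.\tag{SON}$$

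Even if the change points were known, each segment would need at least $p$ measurements. We ask how many more the convex program needs:

> *For a random design, exactly how long must the segments of $x^*$ be for (SON) to recover it?*

### 1.1 Prior Art

Sparse formulations of switched system identification were developed in [OLB10, Bak11, OSLC12]. Bako [Bak11] gives sufficient conditions for a different relaxation, which extracts one subsystem at a time. Ozay et al. [OSLC12] minimize the number of switches exactly under entrywise bounded noise and use convex relaxations for other noise models. Piga and Tóth [PT13] point out that the conservativeness of $\ell^1$-type relaxations is hard to assess without a restricted isometry property, and turn to semidefinite relaxations.

In statistics, the same penalty is known as the *group fused lasso*. Consistency results for it and its variants appear in [CYZ14, ZGL15, QS16]. They concern segments that are long compared with the number of relevant regressors. Bleakley and Vert [BV11] let $p$ grow, but observe every $x_t^*$ directly. The regime in which the sample size is proportional to $p$ is treated in [ALGV25, AV26], which give exact asymptotics for message passing and for weighted empirical risk minimization. None of these works locates the recovery threshold of (SON).

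Sharp thresholds for convex recovery are well understood when one dense Gaussian matrix acts on the entire signal [Gor88, DT09, ALMT14]. For scalar total variation in that setting, see [CX15, ZXCL15, GMS20]. In our problem the measurement operator is block diagonal, and each block may have a single row, so these results do not apply. The Gaussian min-max theorem of Akhtiamov et al. [ABG+24] covers several independent Gaussian blocks, but leaves an auxiliary optimization problem to be solved.

### 1.2 Contributions and Overview

To our knowledge, this is the first phase transition result for (SON).

1. Theorem 2.3 gives an explicit threshold for each segment and proves success above it and failure below it, with exponentially small exceptional probability. It requires neither sparsity nor a lower bound on the jump sizes.
2. The proof solves a deterministic model problem exactly (Proposition 4.1) and transfers its solution to any sub-Gaussian design (Proposition 4.4). In particular, the thresholds do not depend on the law of the entries.
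3. Theorem 2.7 shows that recovery is robust to noise for all segment lengths of order $p/m$ above the threshold.

### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean norm and the operator norm. Throughout, the entries of $A_1,\dots,A_n$ are i.i.d. with mean zero, variance one, and sub-Gaussian norm at most $\kappa$. Such rows are called *standard*.

The constants $c,C>0$ may change from line to line. They depend on $\kappa$ and on parameters declared fixed, but not on $p,m,n$, the signal, or any deterministic vector in $\mathbb R^p$. An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-Ce^{-cp}$. By enlarging $C$, we may always assume that $p$ is large.

## 2 Main Results

### 2.1 Segments and Their Thresholds

Let $x^*$ have $s\ge1$ change points $0=\nu_0<\nu_1<\dots<\nu_s<\nu_{s+1}=n$. Thus $x^*_{t+1}\ne x_t^*$ exactly for $t\in\{\nu_1,\dots,\nu_s\}$. The $i$-th segment is $I_i=\{\nu_{i-1}+1,\dots,\nu_i\}$, and its length is $\ell_i$. The *jump directions* are

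$$u_i=\frac{x^*_{\nu_i+1}-x^*_{\nu_i}}{\|x^*_{\nu_i+1}-x^*_{\nu_i}\|}\quad(1\le i\le s),\qquad u_0=u_{s+1}=0 .$$

Call a pair $(u,v)$ *admissible* if both are unit vectors, or if one is a unit vector and the other is zero.

**Definition 2.1 (Thresholds).** Let $\ell\ge2$.

(1) For $\theta\in[0,\pi]$, let $\omega=\omega_\ell(\theta)\in[0,\frac{\pi\ell}{\ell+1})$ solve

$$\cos\omega=\left(\frac{\cos(\frac\omega2+\frac\omega{2\ell})}{\cos(\frac\omega2-\frac\omega{2\ell})}\right)^{\ell}\cos\theta,\qquad\text{and set}\qquad\alpha_\ell(\theta)=\frac{\ell\sin(\omega/\ell)}{\sin\omega},\tag{2.1}$$

with $\alpha_\ell(0)=1$.

(2) Set $\beta_\ell=\ell\delta$, where $\delta\in(0,1)$ solves

$$\ell=j+\frac{\arccos\sqrt{j\delta}}{\arcsin\delta},\qquad j=\Big\lfloor\frac{1+1/\delta}2\Big\rfloor.\tag{2.2}$$

Also put $\alpha_1\equiv\beta_1=1$. For an admissible pair, let $T_\ell(u,v)=\alpha_\ell(\theta)$ if $u,v$ are unit vectors at angle $\theta$, and $T_\ell(u,v)=\beta_\ell$ otherwise. The threshold of the $i$-th segment is $T^{(i)}=T_{\ell_i}(u_{i-1},u_i)$.

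**Lemma 2.2.** *Equations (2.1) and (2.2) have unique solutions. For $\ell\ge2$, the function $\alpha_\ell$ is continuous and increasing, and $1\le T_\ell<\ell$. As $\ell\to\infty$, we have $\beta_\ell\to\beta_\infty=\frac12+\frac\pi4$ and, uniformly in $\theta$,*

$$\alpha_\ell(\theta)\to\alpha_\infty(\theta)=\frac{\omega}{\sin\omega},\qquad\text{where }\omega\in[0,\pi)\text{ solves}\quad e^{\omega\tan(\omega/2)}\cos\omega=\cos\theta.$$

*In particular, the functions $\alpha_\ell$ are uniformly bounded and equicontinuous.*

Some values are listed below. The angle $2\pi/3$ is typical for independent Gaussian parameter vectors, and $\pi$ occurs when a system alternates between two modes.

| | end segment | $\theta=\pi/2$ | $\theta=2\pi/3$ | $\theta=\pi$ |
|---|---|---|---|---|
| $\ell=2$ | $\sqrt5-1$ | $\sqrt2$ | $2(\sqrt3-1)$ | $3/2$ |
| $\ell\to\infty$ | $\frac12+\frac\pi4\approx1.285$ | $\frac\pi2\approx1.571$ | $\approx1.66$ | $\approx1.728$ |

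### 2.2 The Phase Transition for Exact Recovery

Uniqueness requires that each jump be visible at the two adjacent times:

$$A_{\nu_i}u_i\ne0\quad\text{and}\quad A_{\nu_i+1}u_i\neq0,\qquad i=1,\dots,s.\tag{V}$$

Otherwise, the jump can be moved by one step without changing the data or increasing $\operatorname{TV}$. Condition (V) holds almost surely if the entries have a density.

**Theorem 2.3 (Phase transition).** *Fix $\varepsilon\in(0,1)$.*

*(a) Suppose that $m\ell_i\ge(T^{(i)}+\varepsilon)p$ for every $i$. Then, with probability at least $1-C(s+1)e^{-cp}$, the signal $x^*$ minimizes (SON), and it is the unique minimizer provided that (V) holds.*

*(b) Suppose that $m\ell_i\le(T^{(i)}-\varepsilon)p$ for some $i$ with $u_{i-1}\ne u_i$. Then, with probability at least $1-Ce^{-cp}$, the signal $x^*$ does not minimize (SON).*

For scalar observations, Lemma 2.2 gives a simpler statement.

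**Corollary 2.4.** *If $m=1$, Theorem 2.3 remains true with $\alpha_\infty,\beta_\infty$ in place of $\alpha_{\ell_i},\beta_{\ell_i}$. In particular, interior segments of length $1.73\,p$ and end segments of length $1.29\,p$ suffice for every configuration of jumps.*

Indeed, the two sets of thresholds are close for long segments. A segment of bounded length lies far below both when $p$ is large.

The theorem concerns a fixed signal. No guarantee for all signals at once is possible when $m<p$, because one can always place a jump in the kernel of some $A_t$.

### 2.3 The Geometry of a Single Segment

The optimality conditions of (SON) split over the segments. A dual certificate on a segment is a path from $u$ to $v$ that stays in the unit ball and may move, at time $t$, only within the row space of $A_t$. The next two propositions determine when such a path exists.

**Proposition 2.5 (Dual paths).** *Fix $\varepsilon\in(0,1)$. Let $(u,v)$ be admissible and $m\ell\ge(T_\ell(u,v)+\varepsilon)p$. Then w.o.p. there are $W_0=u,W_1,\dots,W_\ell=v$ in the unit ball and $\lambda_t\in\mathbb R^m$ with*

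$$W_t-W_{t-1}=A_t^{\mathsf T}\lambda_t,\qquad\sum_{t=1}^\ell\|\lambda_t\|^2\le C/p .$$

*This path has two further properties.*

*(a) If $u=0$ or $A_1u\ne0$, and if $v=0$ or $A_\ell v\ne0$, then $\|W_t\|<1$ for $0<t<\ell$.*

*(b) For each $q\in(0,p]$, with probability at least $1-Ce^{-cq}$,*

$$1-\|W_t\|\ge c\min\Big\{1,\frac{m\min(t,\ell-t)}p\Big\}\qquad\text{whenever }m\min(t,\ell-t)\ge q .$$

The obstruction to such a path is expressed by the functional

$$\Phi_{u,v}(h)=\sum_{t=1}^{\ell-1}\|h_{t+1}-h_t\|+\langle u,h_1\rangle-\langle v,h_\ell\rangle .$$

**Proposition 2.6 (Descent directions).** *Fix $\varepsilon\in(0,1)$. Let $(u,v)$ be admissible, $u\ne v$, and $m\ell\le(T_\ell(u,v)-\varepsilon)p$. Then w.o.p. there are $h_t\in\ker A_t$ with $\Phi_{u,v}(h)<0$.*

The proofs in Subsection 4.2 proceed as follows. Step 1 replaces each random subspace by an angle constraint in a space of fixed dimension. This is the model that Gordon-type comparisons suggest for Gaussian blocks [Gor88, ABG+24]. We solve it exactly by interpolating along great circles between a forward and a backward recursion.

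Steps 2 and 3 embed the solution into $\mathbb R^p$. They use asymptotic freeness and a non-backtracking expansion of the kind used to analyze message passing [BLM15]. Step 4 obtains a dual path that leaves the unit ball only slightly.

Step 5 removes this overshoot. We use a device from the scalar certificate of Genzel, März, and Seidel [GMS20]: the dual vector is pinned at the jumps and retracted from the boundary next to them, which leaves room for later corrections. Here the retraction is carried out by Kaczmarz projections [Kac37]. Step 6 constructs the descent directions.

### 2.4 Robust Recovery

Now let $y_t=A_tx_t^*+\eta_t$, where the noise is arbitrary subject to $\sum_t\|\eta_t\|^2\le\sigma^2mn$. We consider the constrained program and the penalized program of [OLB10]:

$$\min_x\ \operatorname{TV}(x)\quad\text{subject to}\quad\sum_t\|A_tx_t-y_t\|^2\le\sigma^2mn,\tag{2.3}$$

$$\min_x\ \frac12\sum_t\|A_tx_t-y_t\|^2+\sigma p\operatorname{TV}(x).\tag{2.4}$$

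Noise can displace a change point, so we omit fewer than $q$ measurements on each side of it and at the two ends of the record. Let $\mathcal T_q$ consist of all $t\in I_i$, $1\le i\le s+1$, with $m\min(t-\nu_{i-1},\nu_i+1-t)\ge q$. If $m\ge q$, no time is omitted.

**Theorem 2.7 (Robust recovery).** *Fix $\varepsilon\in(0,1)$ and $\Gamma\ge1$. Suppose that $(T^{(i)}+\varepsilon)p\le m\ell_i\le\Gamma p$ for all $i$, and let $1\le q\le p$. With probability at least $1-C(s+1)e^{-cq}$, the following holds for all $\sigma>0$ and all such noise vectors: every minimizer $\hat x$ of (2.3) or (2.4) satisfies*

$$\frac1n\sum_{t\in\mathcal T_q}\|\hat x_t-x_t^*\|\le C\sigma .$$

For Gaussian noise, least squares with known change points has error of the same order in this regime.

### 2.5 Limitations and Possible Refinements

The exclusion of $u_{i-1}=u_i$ in Theorem 2.3(b) is necessary, since a constant dual path is then available for every length. We do not determine the width of the transition window or the dependence of the constants on $\varepsilon$.

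The rows must be independent, so lagged regressors are not covered. Rows of the form $\Sigma^{1/2}a$, with $a$ standard and $\Sigma$ invertible, reduce to our setting if increments and angles are measured in the norm $\|\Sigma^{1/2}\cdot\|$.

Finally, our thresholds describe the convex program. They are not computational lower bounds for other methods.

## 3 Conclusion and Outlook

For long segments, sum-of-norms segmentation needs at most $1.73$ times as many measurements as an oracle that knows the change points. The exact factor is determined by the angle between consecutive jumps. Jump sizes, the other segments, and the law of the design play no role.

Proposition 4.4 does not use the ordering of time, so it may also be useful for sum-of-norms penalties on other graphs. It remains open whether those thresholds have closed forms, and how the constants change for autoregressive designs.

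## 4 Proofs

### 4.1 Proof of Lemma 2.2

Let $\ell\ge2$, $0<\omega<\frac{\pi\ell}{\ell+1}$, and $\varphi=\omega/\ell$. Then

$$\sin\omega\cos\varphi-\ell\sin\varphi\cos\omega>0.\tag{4.1}$$

For $\omega<\pi/2$ this is the inequality $\tan\omega>\ell\tan\varphi$, and otherwise it follows from the signs of the terms.

Let $\rho$ be the quotient of cosines in (2.1), and put $g_\ell(\omega)=\rho^{-\ell}\cos\omega$. Differentiation gives

$$(\log\rho^{-\ell})'=\frac{\ell\sin\varphi+\sin\omega}{\cos\omega+\cos\varphi},\qquad\rho^\ell g_\ell'=\frac{\ell\sin\varphi\cos\omega-\sin\omega\cos\varphi}{\cos\omega+\cos\varphi}<0 .$$

Hence $g_\ell$ decreases strictly from $1$ to $-\infty$, and $\omega_\ell$ is well defined, continuous, and increasing. By (4.1), $\sin(\omega/\ell)/\sin\omega$ increases with $\omega$, starting from $1/\ell$. It is less than $1$ because $\varphi<\omega<\pi-\varphi$.

Since

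$$\rho=\frac{1-\tan(\omega/2)\tan(\varphi/2)}{1+\tan(\omega/2)\tan(\varphi/2)},$$

we have $g_\ell(\omega)\to e^{\omega\tan(\omega/2)}\cos\omega$ on $[0,\pi)$. The derivative of the limit has the sign of $\omega\cos\omega-\sin\omega<0$, so the limit also decreases strictly from $1$ to $-\infty$. Thus $\omega_\ell$ and $\alpha_\ell$ converge pointwise. The convergence is uniform because they are monotone and their limits are continuous.

In (2.2), the integer $j\ge1$ is characterized by

$$(2j-1)\delta\le1<(2j+1)\delta.\tag{4.2}$$

Let $F(\delta)$ be the right-hand side of the equation for $\ell$. It is strictly decreasing wherever $j$ is constant. It is continuous at $\delta=1/(2j+1)$, since

$$\arccos\sqrt{\tfrac{1-\delta}2}-\arccos\sqrt{\tfrac{1+\delta}2}=\arcsin\delta .$$

Moreover, $F(\delta)\to1$ as $\delta\to1$, and $\delta F(\delta)\to\frac12+\frac\pi4$ as $\delta\to0$. This gives existence, uniqueness, and the limit of $\beta_\ell$. Finally, $j\delta<1$ implies $j<\ell$, and

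$$(\ell-j)\delta\ge\sin\big((\ell-j)\arcsin\delta\big)=\sqrt{1-j\delta}\ge1-j\delta .$$

Therefore $\beta_\ell\ge1$. ∎

### 4.2 Proof of Propositions 2.5 and 2.6

We use three published facts.

- **(F1)** An $N\times N'$ matrix $G$ with independent centered entries of sub-Gaussian norm at most $\kappa$ satisfies $\|G\|\le C(\sqrt N+\sqrt{N'}+t)$ with probability at least $1-2e^{-t^2}$ [Ver18, Thm. 4.4.5].
- **(F2)** If the entries are moreover i.i.d. with variance one, and $N'\le(1-\eta)N$ for fixed $\eta>0$, then $s_{\min}(G)\ge c\sqrt N$ with probability at least $1-Ce^{-cN}$ [RV09, Thm. 1.1].
- **(F3)** Let $P_1,\dots,P_K$ be independent projections onto uniformly random subspaces of $\mathbb R^p$ of dimensions $\lceil\delta_kp\rceil$. They are asymptotically free [Voi91, CS06]. In particular, $p^{-1}\mathbb E\operatorname{tr}\prod_{r=1}^d(P_{i_r}-\delta_{i_r}I)\to0$ for fixed $d\ge1$ whenever consecutive indices differ.

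Both propositions are symmetric under time reversal, which exchanges $u$ and $v$ (and replaces $h$ by $-h$). We therefore assume $\|v\|=1$.

#### Step 1: An Extremal Configuration

Let $K\ge2$ and $H=\mathbb R^2\oplus\mathbb R^K$, and let $e_1,\dots,e_K$ be the standard basis of the second summand. For $\delta\in(0,1)$, call a unit vector $z_k\in H$ a *$(k,\delta)$-vector* if $\langle z_k,e_k\rangle=-\sqrt\delta$ and its $\mathbb R^2$-component is nonzero. We associate with it

$$z_k^\perp=e_k+\sqrt\delta\,z_k,\qquad\text{so that}\quad\langle z_k^\perp,z_k\rangle=0,\quad\|z_k^\perp\|^2=\langle z_k^\perp,e_k\rangle=1-\delta .$$

In Step 3, $z_k$ will be sent close to the kernel of the $k$-th block of rows, and $z_k^\perp$ close to its row space.

**Proposition 4.1.** *Let $u\ne v$ be an admissible pair in $\mathbb R^2$ with $\|v\|=1$, and let $\delta=T_K(u,v)/K$. There are $(k,\delta)$-vectors $z_k$, positive multiples $h_k$ of $z_k$, and points $w_0=u,w_1,\dots,w_K=v$ in the unit ball of $H$ such that:*

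*(i) $w_k-w_{k-1}$ is a nonzero multiple of $z_k^\perp$, of norm at most $C/\sqrt K$ with $C$ universal;*

*(ii) $h_{k+1}-h_k=c_kw_k$, where $c_k\ge0$, $c_{K-1}>0$, and $c_k=0$ unless $\|w_k\|=1$.*

*Proof.* **A chain of great circles.** Let $0<\varphi<\omega<\pi-\varphi$ satisfy $\sin\varphi/\sin\omega=\delta$. Put

$$\omega_\pm=\frac{\omega\pm\varphi}2,\qquad\rho=\frac{\cos\omega_+}{\cos\omega_-}\in(0,1),\qquad\tau=\sqrt{1-\rho^2}.$$

The identity $\cos^2\omega_--\cos^2\omega_+=\sin\omega\sin\varphi$ gives $\tau\cos\omega_-=\sqrt\delta\sin\omega$.

Suppose that $0\le j<K$ and that $L_j$ is a unit vector orthogonal to $e_{j+1},\dots,e_K$, with $\rho^{K-j}\langle L_j,v\rangle=\cos\omega$. These data are chosen below. Starting from $L_j$ and $R_K=v$, define

$$L_k=\rho L_{k-1}+\tau e_k,\qquad R_{k-1}=\rho R_k-\tau e_k,\qquad j<k\le K .$$

Then $e_k$ is orthogonal to $L_{k-1}$ and $R_k$. All $L_k,R_k$ are unit vectors, and $\langle L_k,R_k\rangle=\cos\omega$. Hence

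$$\gamma_k(t)=\frac{\sin(\omega-t)L_k+\sin(t)R_k}{\sin\omega}$$

is a great circle parametrized by arc length. Substituting the recursions shows that consecutive circles meet:

$$\gamma_k(\omega_++\tfrac\pi2)=\gamma_{k-1}(\omega_-+\tfrac\pi2)=\frac{\cos\omega_+}{\sin\omega}(R_k-L_{k-1})-\sqrt\delta\,e_k=:z_k.\tag{4.3}$$

The same substitution gives

$$\gamma_k(\omega_+)-\gamma_{k-1}(\omega_-)=\frac{\sin\omega_+-\rho\sin\omega_-}{\sin\omega}(R_k-L_{k-1})+2\sqrt\delta\tan(\omega_-)\,e_k .$$

This vector lies in the span of $z_k$ and $e_k$. By (4.3), it is orthogonal to $z_k$. It is therefore a multiple of $z_k^\perp$, and its $e_k$-coordinate determines the factor. Using $\gamma_k(t+\psi)=\cos\psi\,\gamma_k(t)+\sin\psi\,\gamma_k(t+\frac\pi2)$ and (4.3), we obtain

$$\gamma_k(\omega_++\psi)-\gamma_{k-1}(\omega_-+\psi)=\frac{2\sqrt\delta\tan\omega_-\cos\psi}{1-\delta}\,z_k^\perp\qquad(\psi\in\mathbb R).\tag{4.4}$$

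Let $t_k=\omega-(K-k)\varphi$, and suppose that $t_j\ge0$. For $j\le k\le K$, put $w_k=\gamma_k(t_k)$ and $w_k'=\gamma_k(t_k+\frac\pi2)$. These are unit vectors, and $w_K=v$. For $j<k\le K$, put

$$\psi_k=t_k-\omega_+=t_{k-1}-\omega_-\in[-\omega_-,\omega_-],\qquad h_k=z_k/\cos\psi_k .$$

By (4.4), $w_k-w_{k-1}$ is a nonzero multiple of $z_k^\perp$, and

$$\|w_k-w_{k-1}\|\le2\tan(\omega/2)\sqrt{\delta/(1-\delta)}.\tag{4.5}$$

The two expressions for $z_k$ in (4.3) give

$$h_k=w_k'+\tan(\psi_k)\,w_k=w'_{k-1}+\tan(\psi_k)\,w_{k-1}.\tag{4.6}$$

Thus $h_{k+1}-h_k=(\tan\psi_{k+1}-\tan\psi_k)w_k$ for $j<k<K$, with a positive coefficient.

**Interior segments.** If $\|u\|=1$, let $\theta>0$ be the angle between $u$ and $v$. Take $j=0$, $L_0=u$, $\omega=\omega_K(\theta)$, and $\varphi=\omega/K$. The required identities are exactly (2.1). We have $t_0=0$, so $w_0=u$. The $\mathbb R^2$-component of $z_k$ is a positive multiple of $\rho^{K-k}v-\rho^{k-1}u$, which is nonzero because $u\ne v$.

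**End segments.** If $u=0$, take $j$ from (2.2), $\omega=\pi/2$, $\varphi=\arcsin\delta$, and $L_j=(e_1+\dots+e_j)/\sqrt j$. Equation (2.2) says that $t_j=\arcsin\sqrt{j\delta}$. Hence

$$w_j=\sqrt{1-j\delta}\,L_j+\sqrt{j\delta}\,R_j,\qquad w_j'=-\sqrt{j\delta}\,L_j+\sqrt{1-j\delta}\,R_j .$$

For $1\le k\le j$, set $h_k=z_k=w_j'$, so that $\langle z_k,e_k\rangle=-\sqrt\delta$. For every $k\le K$, the $\mathbb R^2$-component of $z_k$ is a positive multiple of $v$. Define

$$w_k=\frac{z_1^\perp+\dots+z_k^\perp}{\sqrt{j(1-j\delta)}},\qquad0\le k\le j .$$

This gives $w_0=0$ and agrees with the formula above at $k=j$. For $i,k\le j$, we have $\langle z_i^\perp,z_k^\perp\rangle=\mathbf 1_{i=k}-\delta$. Therefore

$$\|w_k\|^2=\frac{k(1-k\delta)}{j(1-j\delta)}\le1,$$

since $k(1-k\delta)$ is nondecreasing over the integers $0\le k\le j$ by (4.2). The same inequalities give

$$\|w_k-w_{k-1}\|^2=\frac{1-\delta}{j(1-j\delta)}\le\frac2j\le6\delta\qquad(1\le k\le j).$$

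By (4.6), $h_{j+1}-h_j=\tan(t_j-\omega_-)\,w_j$. This coefficient is positive, since $\sin^2\omega_-=(1-\delta)/2<j\delta=\sin^2t_j$.

In both cases, Lemma 2.2 and its proof show that $\omega$ stays away from $\pi$, that $\delta$ stays away from $1$, and that $\delta\le C/K$, uniformly in $K,u,v$. With (4.5), this proves the bound in (i). ∎

**Corollary 4.2.** *In the same setting, for every $\zeta>0$ there are $\delta_k\in(0,1)$ with $\delta_k>\delta-\zeta$, and positive multiples $h_k$ of $(k,\delta_k)$-vectors, such that $\Phi_{u,v}(h_1,\dots,h_K)<0$.*

*Proof.* For the configuration of Proposition 4.1, property (ii) and summation by parts give

$$\Phi_{u,v}(h)=-\sum_{k=1}^K\langle w_k-w_{k-1},h_k\rangle=0 .$$

Replace $h_K$ by $h_K+t(w_K-w_{K-1})$. Since $c_{K-1}>0$, the derivative of $\Phi_{u,v}$ at $t=0$ is $-\|w_K-w_{K-1}\|^2<0$. For small $t>0$, the new $h_K$ is a positive multiple of a $(K,\delta_K)$-vector with $\delta_K$ close to $\delta$. ∎

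#### Step 2: Products of Random Projections

Fix $K\ge1$ and $\delta_1,\dots,\delta_K\in(0,1)$. Let $G_k$ be independent matrices with $\lceil\delta_kp\rceil$ standard rows, and let $P_k$ be the orthogonal projection onto the row space of $G_k$. Put

$$E_k=\frac{P_k-\delta_kI}{\sqrt{\delta_k(1-\delta_k)}} .$$

A word $\mathbf i=(i_1,\dots,i_d)$ is *reduced* if consecutive letters differ. We write $E_{\mathbf i}=E_{i_1}\cdots E_{i_d}$, with the identity for the empty word.

**Lemma 4.3.** *Fix reduced words $\mathbf i,\mathbf i'$ and $\zeta>0$. For any deterministic unit vectors $e,e'\in\mathbb R^p$, w.o.p.*

$$\big|\langle E_{\mathbf i}e,E_{\mathbf i'}e'\rangle-\mathbf 1_{\mathbf i=\mathbf i'}\langle e,e'\rangle\big|\le\zeta .$$

*Proof.* Each $E_k^2-I$ is a fixed multiple of $E_k$. By induction, $E_{\mathbf i}^{\mathsf T}E_{\mathbf i'}-\mathbf 1_{\mathbf i=\mathbf i'}I$ is a fixed linear combination of matrices $E_{\mathbf j}$ with $\mathbf j$ nonempty and reduced. It suffices to show that $\langle e,E_{\mathbf j}e'\rangle$ is arbitrarily small w.o.p. For Gaussian rows, orthogonal invariance makes $\mathbb E E_{\mathbf j}$ a multiple of $I$, and this multiple tends to zero by (F3).

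Let $S_k=G_k^{\mathsf T}G_k/p$. By (F1) and (F2), w.o.p. all their spectra lie in $\{0\}\cup[c,C]$. Approximate the indicator of $[c,C]$ on this set by a polynomial. This approximates $E_{\mathbf j}$ in norm, to any fixed accuracy, by a fixed polynomial in $S_1,\dots,S_K$. The same polynomial works for the given and the Gaussian design. The exceptional event contributes $o(1)$ to expectations, since each moment of $\|S_k\|$ is bounded by (F1).

It remains to prove two claims for every fixed monomial $Z=\langle e,S_{k_1}\cdots S_{k_d}e'\rangle$:

1. $\mathbb EZ$ differs from its Gaussian value by $O(p^{-1/2})$.
2. For every fixed $\zeta>0$, $|Z-\mathbb EZ|\le\zeta$ w.o.p.

Delete one row $a$, and denote the resulting quantities by $S_k^\circ$ and $Z^\circ$. Then $Z-Z^\circ$ is a sum of at most $2^d$ terms

$$\frac{\langle x,a\rangle\langle a,y\rangle}{p}\prod_{r=1}^{d'}\frac{\langle a,N_ra\rangle}{p},\qquad0\le d'<d.\tag{4.7}$$

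Here $N_r$ is a product of matrices $S_k^\circ$, and $x,y$ are such products applied to $e,e'$. They are independent of $a$, and their norms are at most $(1+\max_k\|S_k^\circ\|)^d$.

*Claim 1.* Independence of the entries gives $\operatorname{Var}\langle a,Na\rangle\le Cp\|N\|^2$. By Hölder's inequality, the expectation of (4.7) over $a$ equals

$$\frac{\langle x,y\rangle}p\prod_r\frac{\operatorname{tr}N_r}p$$

up to an error whose expected absolute value is $O(p^{-3/2})$. The main term does not depend on the law of $a$. Replace the $O(p)$ rows by Gaussian rows one at a time, as in Lindeberg's method. The total error is $O(p^{-1/2})$.

*Claim 2.* Enumerate the rows, and let $\mathbb E_r$ denote conditional expectation given the first $r$ of them. Let $Y_r=Z-Z^\circ$ be the difference associated with row $r$. Then

$$Z-\mathbb EZ=\sum_r(\mathbb E_r-\mathbb E_{r-1})Y_r .$$

Choose $C_0$ so that $\Omega=\{\max_k\|S_k\|\le C_0\}$ holds w.o.p. The terms $Y_r\mathbf 1_{\Omega^c}$ contribute at most $Ce^{-cp}$ in $L^1$, by Cauchy–Schwarz. They are thus negligible w.o.p., by Markov's inequality.

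On $\Omega$, we have $\|S_k^\circ\|\le C_0$ and $\|a\|^2/p\le C_0$. By (4.7), conditionally on all other rows, $Y_r\mathbf 1_\Omega$ has sub-exponential norm at most $C/p$. Jensen's inequality then gives

$$\mathbb E_{r-1}\exp\big(t(\mathbb E_r-\mathbb E_{r-1})(Y_r\mathbf 1_\Omega)\big)\le\exp(Ct^2/p^2)\qquad(|t|\le cp).$$

Multiplying these bounds over $O(p)$ rows and applying the Chernoff bound proves the claim. ∎

#### Step 3: Transfer to the Random Design

**Proposition 4.4.** *Fix $K\ge2$, $(k,\delta_k)$-vectors $z_k\in H$ for $1\le k\le K$, and $\zeta>0$. Let $\iota:\mathbb R^2\to\mathbb R^p$ be a deterministic linear isometry. Then w.o.p. it has a linear extension $J:H\to\mathbb R^p$ with*

$$\|J^{\mathsf T}J-I\|\le\zeta,\qquad\|P_kJz_k\|\le\zeta,\qquad\|(I-P_k)Jz_k^\perp\|\le\zeta\quad(1\le k\le K).$$

*Proof.* Write

$$z_k=\sqrt{1-\delta_k}\,b_k-\sqrt{\delta_k}\,e_k,\qquad b_k=g_k+\sum_{i\ne k}B_{ki}e_i,$$

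where $\|b_k\|=1$ and $0\ne g_k\in\mathbb R^2$. Define linear extensions $J_r$ of $\iota$ by $J_0e_k=0$ and $J_{r+1}e_k=E_kJ_rb_k$. Then

$$J_re_k=\sum_{d=1}^r\ \sum_{\substack{\mathbf i\text{ reduced of length }d\\ i_1=k}}B_{i_1i_2}\cdots B_{i_{d-1}i_d}\,E_{\mathbf i}\,\iota g_{i_d}.$$

Let $q_{k,d}$ be the sum of $B_{i_1i_2}^2\cdots B_{i_{d-1}i_d}^2\|g_{i_d}\|^2$ over the words in the inner sum. Consider the Markov chain that moves from $k$ to $i$ with probability $B_{ki}^2$ and is killed at $k$ with probability $\|g_k\|^2$. Its lifetime, when started at $k$, has distribution $(q_{k,d})_{d\ge1}$. With $\mu=\min_k\|g_k\|^2>0$, it follows that

$$\sum_{d\ge1}q_{k,d}=1,\qquad\sum_{d>r}q_{k,d}\le(1-\mu)^r .$$

For fixed $r$, Lemma 4.3 shows that the following hold w.o.p., up to any fixed error. The vectors $J_re_k$ are orthogonal to each other and to $\iota(\mathbb R^2)$, and

$$\|J_re_k\|^2=\sum_{d\le r}q_{k,d},\qquad\|J_{r+1}e_k-J_re_k\|^2=q_{k,r+1}.$$

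Take $J=J_r$ with $r$ large. Then $J^{\mathsf T}J-I$ and $f_k:=Je_k-E_kJb_k$ are as small as desired. The definition of $E_k$ gives

$$Jz_k=\frac{(I-P_k)Jb_k}{\sqrt{1-\delta_k}}-\sqrt{\delta_k}\,f_k,\qquad Jz_k^\perp=\sqrt{\frac{1-\delta_k}{\delta_k}}\,P_kJb_k+(1-\delta_k)f_k .$$

These identities prove the remaining two bounds. ∎

#### Step 4: Approximate Dual Paths

Given rows $a_1,\dots,a_M$, a *bridge* from $u$ to $v$ is a sequence $\bar w_j=u+\sum_{i\le j}\lambda_ia_i$, with scalar coefficients $\lambda_i$, such that $\bar w_M=v$.

**Lemma 4.5.** *Fix $K\ge2$ and $\varepsilon,\xi\in(0,1)$. Let $(u,v)$ be admissible, and take $K$ consecutive blocks of $N$ standard rows, where $KN\ge(T_K(u,v)+\varepsilon)p$. Then w.o.p. there is a bridge from $u$ to $v$ with*

$$\|\lambda\|\le C/\sqrt p,\qquad\|\bar w_{kN}\|\le1+\xi\quad(0\le k\le K).$$

*If $K\ge K_0(\xi,\kappa)$, one can also ensure that $\|\bar w_j\|\le1+\xi$ for all $j$.*

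*Proof.* By leaving rows unused, we may take $N$ minimal. For unit vectors $u,v$ at angle $\theta$, compactness reduces the claim to $\theta$ in a sufficiently small neighborhood of each fixed $\theta_0\in[0,\pi]$.

Suppose first that $\theta_0>0$. Apply Proposition 4.1 to a pair $u^\circ,v^\circ\in\mathbb R^2$ at angle $\theta_0$. Choose $\iota$ with $\iota v^\circ=v$ and $\|\iota u^\circ-u\|\le|\theta-\theta_0|$. If $u=0$, use $u^\circ=0$ and omit all terms $|\theta-\theta_0|$.

In a small enough neighborhood, $N\ge\lceil\delta p\rceil$. Let $G_k$ consist of the first $\lceil\delta p\rceil$ rows of block $k$. Take $J$ from Proposition 4.4, and set $\Delta_k=P_kJ(w_k-w_{k-1})$. Then

$$\Big\|u+\sum_{i\le k}\Delta_i-Jw_k\Big\|\le C\zeta+|\theta-\theta_0|,\qquad\|Jw_k\|\le1+\zeta.\tag{4.8}$$

By (F2), $\Delta_k=G_k^{\mathsf T}\lambda^{(k)}$ with $\|\lambda^{(k)}\|\le C\|\Delta_k\|/\sqrt p$. If $\theta_0=0$, take instead $\Delta_k=0$ and $\lambda^{(k)}=0$.

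In either case, the remainder $f=v-u-\sum_k\Delta_k$ has norm at most $C\zeta+|\theta-\theta_0|$. There are $KN\ge(1+\varepsilon)p$ rows in total. By (F2), $f$ is a linear combination of them whose coefficient vector has norm at most $C\|f\|/\sqrt p$. By (F1), all partial sums of this combination have norm at most $C\|f\|$. Add it to the path. Choosing $\zeta$ and the neighborhood small gives a bridge with $\|\bar w_{kN}\|\le1+\xi/4$.

For large $K$ we have $\delta\le1/2$. The partial sums of $G_k^{\mathsf T}\lambda^{(k)}$ are then bounded by $C'\|\Delta_k\|$, where $C'$ depends only on $\kappa$, by (F1) and (F2). By Proposition 4.1(i), this is at most $\xi/2$ once $K\ge K_0(\xi,\kappa)$. Decreasing $\zeta$ and the neighborhood once more proves the last assertion. ∎

#### Step 5: Retraction from the Boundary and Proof of Proposition 2.5

For $\ell=1$, the claim follows from (F2), so let $\ell\ge2$. Choose $\ell_0\ge2$ such that $|T_K-T_\infty|\le\varepsilon/8$ for all $K>\ell_0$, where $T_\infty$ denotes the limit in Lemma 2.2. Put $d=\lfloor\varepsilon p/(4\ell_0)\rfloor$. List the $m\ell$ rows in temporal order as $a_1,\dots,a_{m\ell}$. We construct a bridge and set $W_t=\bar w_{mt}$. The radius $r\in(2^{-1/2},1)$ below will depend only on $\varepsilon$ and $\kappa$.

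**The first and last $d$ rows.** Start from $\bar w_0=u$. For $j\le d$, do nothing if $\|\bar w_{j-1}\|\le r$. Otherwise, move toward the orthogonal projection of $\bar w_{j-1}$ onto $a_j^\perp$. Stop at that projection, or earlier if the norm reaches $r$. Each step satisfies

$$\|\bar w_{j-1}\|^2-\|\bar w_j\|^2\ge\lambda_j^2\|a_j\|^2.\tag{4.9}$$

Call step $j$ *productive* if $\|\bar w_{j-1}\|\le r$ or $|\langle a_j,\bar w_{j-1}\rangle|\ge\|\bar w_{j-1}\|/2$. By the Paley–Zygmund inequality, its conditional probability of being productive is at least some $q_0(\kappa)>0$. By Azuma's inequality, at least $q_0j/2$ of the first $j$ steps are productive, except with probability $e^{-cj}$.

Bernstein's inequality gives $p/2\le\|a_j\|^2\le2p$ for all $j\le d$, w.o.p. A productive step that ends at norm greater than $r$ then reduces the squared norm by at least $1/(16p)$. Consequently,

$$1-\|\bar w_j\|^2\ge\min\Big\{1-r^2,\frac{q_0j}{32p}\Big\}\tag{4.10}$$

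holds for all $q\le j\le d$ with probability at least $1-Ce^{-cq}$. At $j=d$, it holds w.o.p.

Require $1-r^2\le q_0\varepsilon/(256\ell_0)$. If $\|u\|=1$, then w.o.p. $u':=\bar w_d$ has norm exactly $r$. If $u=0$, then $u'=0$. By (4.9) and (F1),

$$\sum_{j\le d}\lambda_j^2\le\frac{2(1-r^2)}p,\qquad\|u'-u\|\le C'\sqrt{1-r^2},$$

where $C'$ depends only on $\kappa$.

Run the same procedure backward from $v$, using the last $d$ rows, to obtain $v'$. By equicontinuity, we can fix $r$ so close to $1$ that

$$T_K(u'/r,v'/r)\le T_K(u,v)+\varepsilon/8\qquad\text{for every }K.$$

**The remaining rows.** Condition on the first and last $d$ rows. We apply Lemma 4.5 to $(u'/r,v'/r)$, with margin $\varepsilon/4$ and $\xi=(1-r)/(2r)$, and multiply the resulting bridge by $r$.

If $\ell\le\ell_0$, take $K=\ell$ and use $N=m-d$ unused rows from each time step. The hypothesis of the lemma holds because $\ell d\le\varepsilon p/4$. Every $W_t$ with $0<t<\ell$ is then the endpoint of a block.

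If $\ell>\ell_0$, take $K=\max\{\ell_0+1,K_0(\xi,\kappa)\}$. The number of remaining rows satisfies

$$m\ell-2d\ge\big(T_\ell(u,v)+\tfrac34\varepsilon\big)p\ge\big(T_K(u'/r,v'/r)+\tfrac38\varepsilon\big)p .$$

Split them into $K$ equal consecutive blocks, leaving fewer than $K$ rows unused. In this case the lemma controls every intermediate point.

In both cases, each $W_t$ outside the two boundary layers has norm at most $r(1+\xi)=(1+r)/2$. Inside a layer, the norm is nonincreasing as one moves away from the endpoint. For a unit endpoint, it drops strictly at the first row that is not orthogonal to that endpoint. This proves (a). Part (b) follows from (4.10) and its backward version. The coefficient bound follows by adding the three contributions. ∎

#### Step 6: Proof of Proposition 2.6

By Lemma 2.2, choose $K_1\ge2$ with $|T_\ell-T_{K_1}|\le\varepsilon/4$ for all $\ell\ge K_1$. Then choose $\ell_1\ge K_1$ such that $K_1T_\ell/\ell\le\varepsilon/4$ for $\ell>\ell_1$.

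Set $K=\ell$ if $\ell\le\ell_1$, and $K=K_1$ otherwise. Divide the times into $K$ nonempty consecutive groups, each with at most $\lceil\ell/K\rceil$ elements. Each group contains at most

$$\big(T_K(u,v)-\varepsilon/2\big)\,p/K\tag{4.11}$$

rows. We construct $h$ constant on each group. Only finitely many values of $K$ occur, so we may regard $K$ as fixed.

Suppose first that $T_K(u,v)\le1+\varepsilon/4$. There are then at most $(1-\varepsilon/4)p$ rows in total. Append independent standard rows to reach $\lceil(1-\varepsilon/4)p\rceil$ rows, and let $P$ project onto their span. Put $e=(v-u)/\|v-u\|$. Lemma 4.3, applied to a one-letter word, gives $\langle e,Pe\rangle<1$ w.o.p. The constant sequence $h_t=(I-P)e$ lies in all the kernels, and

$$\Phi_{u,v}(h)=-\|v-u\|\,\|(I-P)e\|^2<0 .$$

Otherwise $K\ge2$. Either $u=0$, or the angle $\theta$ lies in the compact set $\{\alpha_K\ge1+\varepsilon/4\}\subset(0,\pi]$. As in Step 4, it suffices to work near a fixed angle $\theta_0$ in this set. We choose $u^\circ,v^\circ,\iota$ in the same way.

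Corollary 4.2 provides $h_k^\circ\in H$ with $\Phi_{u^\circ,v^\circ}(h^\circ)<0$ and

$$\delta_k>\big(T_K(u^\circ,v^\circ)-\varepsilon/4\big)/K .$$

For $\theta$ close to $\theta_0$, the number in (4.11) is at most $\delta_kp$. Append independent standard rows to group $k$ until it has $\lceil\delta_kp\rceil$ rows, and apply Proposition 4.4. On group $k$, set $h_t=(I-P_k)Jh_k^\circ$. Then $A_th_t=0$, and

$$\Phi_{u,v}(h)\le\Phi_{u^\circ,v^\circ}(h^\circ)+C\zeta+C|\theta-\theta_0| .$$

The right-hand side is negative when $\zeta$ and the neighborhood are small enough. ∎

### 4.3 Proof of Theorem 2.3

**(a)** Apply Proposition 2.5 to every segment and concatenate the paths. This gives $W_0,\dots,W_n$ with $W_{\nu_i}=u_i$, and in particular $W_0=W_n=0$. For any $h=(h_1,\dots,h_n)$, define

$$D(h)=\sum_{t\notin\{\nu_0,\dots,\nu_{s+1}\}}(1-\|W_t\|)\,\|h_{t+1}-h_t\|\ge0,$$

where $t$ ranges over $1,\dots,n-1$. Convexity at the jumps, Cauchy–Schwarz elsewhere, and summation by parts yield

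$$\operatorname{TV}(x^*+h)-\operatorname{TV}(x^*)\ge D(h)+\sum_{t=1}^{n-1}\langle W_t,h_{t+1}-h_t\rangle=D(h)-\sum_{t=1}^n\langle\lambda_t,A_th_t\rangle.\tag{4.12}$$

If $x^*+h$ is feasible, the last sum vanishes. Thus $x^*$ is a minimizer.

If $x^*+h$ is another minimizer, then $D(h)=0$. Under (V), Proposition 2.5(a) forces $h$ to be constant on each segment. By (F2), the rows of each segment span $\mathbb R^p$ w.o.p., so $h=0$. A union bound over the segments gives the stated probability.

**(b)** Take $h$ from Proposition 2.6 on $I_i$, and extend it by zero. Then $x^*+th$ is feasible for every $t$. The right derivative of $\operatorname{TV}(x^*+th)$ at $t=0$ equals $\Phi_{u_{i-1},u_i}(h)<0$. ∎

### 4.4 Proof of Theorem 2.7

Use the paths from Subsection 4.3, and apply Proposition 2.5(b) with $\min\{q,\varepsilon p/4\}$ in place of $q$. Write $Ah=(A_th_t)_t$, and let $D_i(h)$ be the contribution of segment $i$ to $D(h)$.

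Consider one segment, relabeled as $\{1,\dots,\ell\}$, and let $t_0=\lceil\ell/2\rceil$. Since $m\ell\ge p$, we have

$$1-\|W_k\|\ge c\min(k,\ell-k)/\ell\qquad\text{whenever }k,k+1\in\mathcal T_q .$$

The increment from $k$ to $k+1$ lies between $t$ and $t_0$ for at most $\min(k,\ell-k)$ values of $t$. Hence

$$\sum_{t\in I_i\cap\mathcal T_q}\|h_t-h_{t_0}\|\le C\ell D_i(h).\tag{4.13}$$

To bound $h_{t_0}$, consider the central interval of times with $m\min(t,\ell+1-t)\ge\varepsilon p/4$. It contains $t_0$ and at least $(1+\varepsilon/2)p$ rows. Between its consecutive times, $1-\|W_k\|\ge c$. The variation of $h$ on this interval is thus at most $CD_i(h)$.

Expand $h_t-h_{t_0}$ into increments and apply (F1) to the rows of the segment. This shows that the vector $(A_t(h_t-h_{t_0}))_t$, restricted to the central interval, has norm at most $C\sqrt p\,D_i(h)$. By (F2),

$$c\sqrt p\,\|h_{t_0}\|\le\|(Ah)_{I_i}\|+C\sqrt p\,D_i(h).\tag{4.14}$$

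We have $\ell_i\le\Gamma p/m\le\Gamma n/(s+1)$. Sum (4.13) and (4.14) over the segments, and use (4.12) together with $\|\lambda\|\le C\sqrt{(s+1)/p}$. With the stated probability, all $h$ satisfy

$$\frac1n\sum_{t\in\mathcal T_q}\|h_t\|\le C\left(\frac{[\operatorname{TV}(x^*+h)-\operatorname{TV}(x^*)]_+}{s+1}+\frac{\|Ah\|}{\sqrt{(s+1)p}}\right).\tag{4.15}$$

Now let $h=\hat x-x^*$ and $\Delta=\operatorname{TV}(\hat x)-\operatorname{TV}(x^*)$. Note that $mn\le\Gamma(s+1)p$.

For (2.3), we have $\Delta\le0$ and $\|Ah\|\le2\sigma\sqrt{mn}$. Thus (4.15) proves the claim.

For (2.4), optimality gives

$$\tfrac12\|Ah-\eta\|^2+\sigma p\,\Delta\le\tfrac12\|\eta\|^2 .$$

Therefore $\Delta\le\Gamma\sigma(s+1)/2$. By (4.12), we also have $\Delta\ge-\|\lambda\|\|Ah\|$. Expanding the square yields

$$\|Ah\|\le2\|\eta\|+2\sigma p\|\lambda\|\le C\sigma\sqrt{(s+1)p}.$$

Inserting both estimates into (4.15) completes the proof. ∎

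## References

[ABG+24] D. Akhtiamov, D. Bosch, R. Ghane, K. N. Varma, and B. Hassibi. A novel Gaussian min-max theorem and its applications. arXiv:2402.07356, 2024.

[ALGV25] G. Arpino, X. Liu, J. Gontarek, and R. Venkataramanan. Inferring change points in high-dimensional regression via approximate message passing. *J. Mach. Learn. Res.* 26, 2025.

[ALMT14] D. Amelunxen, M. Lotz, M. B. McCoy, and J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* 3, 2014.

[AV26] G. Arpino and R. Venkataramanan. Inferring change points in regression via sample weighting. arXiv:2604.11746, 2026.

[Bak11] L. Bako. Identification of switched linear systems via sparse optimization. *Automatica* 47, 2011.

[BLM15] M. Bayati, M. Lelarge, and A. Montanari. Universality in polytope phase transitions and message passing algorithms. *Ann. Appl. Probab.* 25, 2015.

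[BV11] K. Bleakley and J.-P. Vert. The group fused Lasso for multiple change-point detection. arXiv:1106.4199, 2011.

[CS06] B. Collins and P. Śniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. *Comm. Math. Phys.* 264, 2006.

[CX15] J.-F. Cai and W. Xu. Guarantees of total variation minimization for signal recovery. *Inf. Inference* 4, 2015.

[CYZ14] N. H. Chan, C. Y. Yau, and R.-M. Zhang. Group LASSO for structural break time series. *J. Amer. Statist. Assoc.* 109, 2014.

[DT09] D. L. Donoho and J. Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. *J. Amer. Math. Soc.* 22, 2009.

[GMS20] M. Genzel, M. März, and R. Seidel. Compressed sensing with 1D total variation: breaking sample complexity barriers via non-uniform recovery. arXiv:2001.09952, 2020.

[Gor88] Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1317, 1988.

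[Kac37] S. Kaczmarz. Angenäherte Auflösung von Systemen linearer Gleichungen. *Bull. Int. Acad. Polon. Sci. Lett. A* 35, 1937.

[OLB10] H. Ohlsson, L. Ljung, and S. Boyd. Segmentation of ARX-models using sum-of-norms regularization. *Automatica* 46, 2010.

[OSLC12] N. Ozay, M. Sznaier, C. M. Lagoa, and O. I. Camps. A sparsification approach to set membership identification of switched affine systems. *IEEE Trans. Automat. Control* 57, 2012.

[PT13] D. Piga and R. Tóth. An SDP approach for $\ell_0$-minimization: application to ARX model segmentation. *Automatica* 49, 2013.

[QS16] J. Qian and L. Su. Shrinkage estimation of regression models with multiple structural changes. *Econometric Theory* 32, 2016.

[RV09] M. Rudelson and R. Vershynin. Smallest singular value of a random rectangular matrix. *Comm. Pure Appl. Math.* 62, 2009.

[Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

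[Voi91] D. Voiculescu. Limit laws for random matrices and free products. *Invent. Math.* 104, 1991.

[ZGL15] B. Zhang, J. Geng, and L. Lai. Multiple change-points estimation in linear regression models via sparse group lasso. *IEEE Trans. Signal Process.* 63, 2015.

[ZXCL15] B. Zhang, W. Xu, J.-F. Cai, and L. Lai. Precise phase transition of total variation minimization. arXiv:1509.04376, 2015.
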